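\documentclass[12pt]{amsart}
\usepackage{geometry,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{primed}{Theorem 1.2$'$}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\err}{\mathrm{err}}

\begin{document}
\title[Polynomial orbits and elliptic curves]{Polynomial Orbits and Finite Rank Subgroups of Elliptic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a rational function of degree $e$ on an elliptic curve in characteristic zero, and let $\Gamma$ be a subgroup of rank $\rho$. We prove that an orbit of a polynomial of degree $d\geq2$ contains at most $c(d,e)^{1+\rho}$ elements of $f(\Gamma)$. Large points are treated by Vojta's method, and small points by a gap principle. We also prove a bounded height theorem for collisions of polynomial orbits with multiples of a point.
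\end{abstract}

\maketitle

\section{Introduction}
Except in Theorem 1.2$'$ and its corollary, everything is defined over $\bar\QQ$. Let $E$ be an elliptic curve and let $f$ be a nonconstant rational function on $E$, for instance the $x$-coordinate of any Weierstrass equation. Let $F$ be a polynomial of degree at least $2$, with iterates $F^n$. The \emph{orbit} of $a\in\bar\QQ$ is
\[
\Orb_F(a):=\{F^n(a):n\geq0\}.
\]
An orbit consists of $S$-integers of a number field, for a suitable finite set $S$ of places. So Siegel's theorem on integral points has the following consequence.

\begin{theorem}[Siegel]
If $\Gamma\leq E(\bar\QQ)$ is finitely generated, then only finitely many $P\in\Gamma$ satisfy $f(P)\in\Orb_F(a)$.
\end{theorem}

The quantitative forms of Siegel's theorem due to Silverman \cite{Sil87} and Hindry--Silverman \cite{HS} involve the number field, the size of $S$ and a minimal equation for $E$. So does the bound conjectured by Lang. For the multiplicative group, Krieger, Levin, Scherr, Tucker, Yasufuku and Zieve \cite{KLSTYZ} conjectured that the number of $S$-units in an orbit of a non-monomial rational map is bounded in terms of $\#S$ and the degree of the map.

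For elliptic curves, bounds in terms of the rank are known for \emph{patterns} in $f(\Gamma)$, such as arithmetic progressions and runs of consecutive terms of a recurrence. These are due to Garcia-Fritz and Pasten \cite{GP21,GP26} and to Harrison, Mudgal and Schmidt \cite{HMS}, and they rest on uniform versions of the Mordell--Lang conjecture such as \cite{GGK}. Two terms of an orbit which lie in $f(\Gamma)$ and are $n$ steps apart give a point of $\Gamma^2$ on a curve in $E^2$ of degree about $d^n$, where $d=\deg F$. So that method gives no uniform control of terms which are far apart.

This leaves the following question: \emph{is the intersection of $f(\Gamma)$ with the whole orbit bounded in terms of the rank and the two degrees alone?} We show that it is. Points of small height may be added on both sides, in the manner of Poonen \cite{Poonen} and Ge \cite{Ge}.

Write $\hat h$ for the N\'eron--Tate height of the divisor $(O)$ on $E$, and $\hat h_F$ for the canonical height of $F$. For a subgroup $\Gamma\leq E(\bar\QQ)$ of finite rank, put
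\[
\Gamma_\epsilon:=\{P\in E(\bar\QQ):\hat h(P-\gamma)<\epsilon\text{ for some }\gamma\in\Gamma\},
\]
\[
\Orb_F(a)_\epsilon:=\Orb_F(a)\cup\{z\in\bar\QQ:\hat h_F(z)<\epsilon\},
\]
\[
d:=\deg F,\qquad e:=\deg f,\qquad \rho:=\dim_\QQ\Gamma\otimes\QQ.
\]

\begin{theorem}\label{main}
There are constants $\epsilon=\epsilon(d,e)>0$ and $c=c(d,e)$ such that, for all $E,f,F,a,\Gamma$ as above,
\[
\#\{P\in\Gamma_\epsilon:f(P)\in\Orb_F(a)_\epsilon\}\leq c^{1+\rho}.
\]
\end{theorem}

\begin{remark}\label{rem}
(1) The constants do not depend on a field of definition, on a set of places, or on the heights of $E,f,F,a$. There are no exceptional polynomials.

(2) We may conjugate $F$ by an affine map, and apply the same map to $f$ and $a$. So, except in Theorem \ref{bounded}, \emph{we assume that $F$ is monic and that its roots add up to zero}.

(3) The theorem is about polynomials. We do not prove it for general non-Latt\`es rational maps; see \S\ref{comments}.
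\end{remark}

The proof separates large points from small points, as in \cite{DGH,GGK}, and the neighborhood $\Gamma_\epsilon$ is carried through the coverings by cones and balls as in \cite{Ge}. The height of a large point of an orbit is distributed among the places in proportions that do not depend on the point. On the other hand, an inequality of Vojta type shows that two nearly parallel points of $E$ of very different heights cannot approach the origin at the same places (\S\ref{large}). The construction behind it is that of Vojta \cite{Voj91} and Faltings \cite{Fal}; see also Farhi \cite{Far}. We give a full proof, because we need it for an arbitrary set of places and uniformly in $E$.

For small points we prove a gap principle (\S\ref{small}), modeled on those of \cite{DGH,Kuh,GGK}. We compare the two canonical heights place by place, as DeMarco, Krieger and Ye do in \cite{DKY}, and we use the Fourier averaging of \cite{HS}.

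Specialization gives a version without heights.

\begin{primed}
Let $E,f,F,a$ and $\Gamma$ be defined over any field of characteristic zero. Then at most $c(d,e)^{1+\rho}$ points $P\in\Gamma$ are such that $f(P)$ lies in $\Orb_F(a)$ or is a finite preperiodic point of $F$.
\end{primed}

\begin{cor}\label{lattes}
An orbit of a complex polynomial of degree $d\geq2$ meets a grand orbit of a Latt\`es map in at most $c(d)$ points, whatever the degree of the Latt\`es map.
\end{cor}

The inequality for large points also applies to the problem, raised in \cite{DGKNTY}, of bounding the height of the parameters at which two orbits collide. It gives the following case.

\begin{theorem}\label{bounded}
Let $X$ be a smooth projective curve, let $F\in\bar\QQ(X)[z]$ have degree at least $2$, and let $a\in\bar\QQ(X)$ be such that the degrees of the functions $F^n(a)$ are unbounded. Let $\sigma:X\to E$ be a nonconstant morphism. Consider the $t\in X(\bar\QQ)$ such that $F_t$ and $a(t)$ are defined and
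\[
F_t^n(a(t))=f(m\sigma(t))
\]
for some $n\geq0$ and $m\in\ZZ$ for which this equation does not hold identically on $X$. These $t$ form a set of bounded height.
\end{theorem}

\medskip
\begin{center}
\textbf{Notations and Conventions}
\end{center}
\medskip

\noindent
\begin{tabular}{lp{0.8\textwidth}}
$K$ & a number field over which the finitely many objects at hand are defined, and over which $E$ has good or split multiplicative reduction everywhere.\\
$\CC_v$ & a completed algebraic closure of $K_v$; its absolute value extends the usual real or $p$-adic one.\\
$\sum_v$ & the sum over the places of $K$, \emph{with weights} $[K_v:\QQ_v]/[K:\QQ]$.\\
$h$ & the absolute logarithmic Weil height.\\
$\kappa_v$ & $1$ if $v$ is archimedean or divides $d$, and $0$ otherwise.\\
$\ell_v,\ h_E$ & $\log^+|j_E|_v$ and $1+h(j_E)$.\\
$r_v,\ h_F$ & $\max\{\log^+|\beta|_v:F(\beta)=0\}$ and $\sum_vr_v$.\\
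$G_v$ & the function $\lim_n d^{-n}\log^+|F^n|_v$; thus $G_v\circ F=dG_v$ and $\hat h_F=\sum_vG_v$.\\
$\lambda_v$ & the N\'eron function of \cite[Chapter VI]{Sil94}; thus $\hat h=\sum_v\lambda_v$ away from $O$.\\
$\langle\cdot,\cdot\rangle,\ |\cdot|$ & the inner product and norm on $E(\bar\QQ)\otimes\RR$ with $|P|^2=\hat h(P)$.\\
$Q_k$ & the poles $Q_1,\dots,Q_e$ of $f$, repeated with multiplicity.\\
$C,\ O(\cdot)$ & constants that may change from line to line and, unless we say otherwise, depend only on $d$ and $e$.
\end{tabular}

\section{Technical Lemmas}
This section collects a covering lemma and the local estimates that we need. We omit the subscript $v$ in arguments that concern a single place.

\begin{lemma}\label{balls}
In a Euclidean space of dimension $\rho$, a ball of radius $R$ is covered by at most $(1+2R/R')^\rho$ balls of radius $R'$.
\end{lemma}
\begin{proof}
Take a maximal $R'$-separated subset and compare volumes; see \cite[Lemme 6.1]{Rem}.
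\end{proof}

The next lemma says that the filled Julia set lies in $d^2$ discs, which are small if $F$ has bad reduction. Compare Benedetto \cite{Ben}.

\begin{lemma}\label{poly}
Let $z\in\CC_v$.
\begin{enumerate}
\item We have $|G_v(z)-\log^+|z||\leq C(r_v+\kappa_v)$ and $\log^+|z|\leq r_v+G_v(z)+2\kappa_v$.
\item Some root $\beta$ of $F^2=F\circ F$ satisfies
\[
\log|z-\beta|\leq-\frac{r_v}{d-1}+C(G_v(z)+\kappa_v).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $\log|z|>r+2\kappa$, then $|\log|F(z)|-d\log|z||\leq d\kappa\log2$ and $|F(z)|\geq|z|$. Iterating gives $|G(z)-\log|z||\leq2\kappa$. This proves the second inequality. If $\log|z|\leq r+2\kappa$, then $\log^+|F(z)|\leq d(r+3\kappa)$. So $\log^+|F(z)|=d\log^+|z|+O(r+\kappa)$ for every $z$, and the first inequality follows by telescoping.

(2) By (1) we have $\log|F^2(z)|\leq r+C(G(z)+\kappa)$. If $r\leq2\kappa$, the root of $F^2$ nearest to $z$ will do. So assume $r>2\kappa$.

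Let $\Psi$ be monic of degree $d$, with roots adding up to zero, one of which has absolute value at least $\exp(r-\kappa)$. Let $y\in\CC_v$. Then $dy$ is the sum of the differences between $y$ and the roots, so the largest of these differences has absolute value at least $\exp(r-C\kappa)$. Hence the root $\beta$ nearest to $y$ satisfies
\begin{equation}\label{nearest}
(d-1)\log|y-\beta|\leq\log|\Psi(y)|-r+C\kappa.
\end{equation}
Taking $\Psi=F$ and $y=F(z)$, we find a root $\beta_1$ of $F$ with
\[
\log|F(z)-\beta_1|\leq C(G(z)+\kappa).
\]
Let $\beta_0$ be a root of $F$ with $|\beta_0|=\exp(r)$. Since $|F(\beta_0)-\beta_1|\leq\exp(r)$, some root of $F-\beta_1$ lies within $\exp(r/d)$ of $\beta_0$. That root has absolute value at least $\exp(r-\kappa)$. Now apply \eqref{nearest} to $\Psi=F-\beta_1$ and $y=z$.
\end{proof}

At each place we fix a chart $\varphi_v$ of $E$ at $O$, and a function $\delta_v\geq0$ that measures proximity to $O$.
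\begin{itemize}
\item If $v$ is finite, let $\varphi_v$ identify the disc $|t|<1$ with the kernel of reduction, where $t$ is the usual formal parameter of a minimal equation. Put $\delta_v(\varphi_v(t))=-\log|t|$, and $\delta_v=0$ outside the kernel of reduction.
\item If $v$ is archimedean, write $E(\CC)=\CC/(\ZZ+\tau\ZZ)$ with $\tau$ in the standard fundamental domain, and let $\varphi_v$ be the projection from $\CC$. Put $\delta_v(P)=\log^+(1/|4t|)$, where $t$ is a preimage of $P$ of least absolute value.
\end{itemize}
Let $\omega$ be the line of invariant differentials, normed by $\|dt\|_v=1$ at $O$. The degree of an adelically normed line is $-\sum_v\log\|\xi\|_v$ for any nonzero element $\xi$. Let $B$ be the function on $\RR/\ZZ$ given by
\[
B(x)=x^2-x+\frac16=\frac1{\pi^2}\sum_{k\geq1}\frac{\cos2\pi kx}{k^2}\qquad(0\leq x\leq1).
\]

\begin{lemma}\label{ell}
The following hold, with absolute implied constants.
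\begin{enumerate}
\item $\delta_v$ is even, and $\delta_v(P-Q)\geq\min\{\delta_v(P),\delta_v(Q)\}-\kappa_v$.
\item There is a homomorphism $\alpha_v:E(\CC_v)\to\RR/\ZZ$ such that $\lambda_v-\delta_v-\frac12\ell_v\,B\circ\alpha_v$ vanishes for finite $v$ and is $O(1)$ for archimedean $v$. In particular, $\sum_v\delta_v(P)=\hat h(P)+O(h_E)$ for $P\neq O$.
\item $\deg\omega=O(h_E)$.
\item If $g\in\CC_v(E)$ has divisor $\sum(R_k)-\sum(R_k')$, then
\[
\log|g(P)|=\sum\lambda_v(P-R_k')-\sum\lambda_v(P-R_k)+\mathrm{constant}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is immediate. Parts (2) and (4) are standard consequences of the formulas for $\lambda_v$ in \cite[VI.3, VI.4]{Sil94}. One takes $\alpha_v=0$ at places of good reduction. Elsewhere $E(\CC_v)=\CC_v^\times/q^\ZZ$ and $\alpha_v(u)=\log|u|/\log|q|$, where $-\log|q|$ equals $\ell_v$ for finite $v$ and $\ell_v+O(1)$ for archimedean $v$. The same estimates hold for $-\log|\Delta|_v$, where $\Delta$ is the discriminant attached to a differential of norm one. So $12\deg\omega=h(j_E)+O(1)$.
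\end{proof}

The following is a form of Elkies' inequality; see also \cite{BP}.

\begin{lemma}\label{elkies}
Let $P_1,\dots,P_n\in E(\CC_v)$ be distinct, with $n\geq2$, and let $D_v$ be the average of $\lambda_v(P_i-P_j)$ over $i\neq j$. Then
\[
D_v\geq-C(\ell_v+\kappa_v\log n)/n.
\]
Given a sequence of such configurations at archimedean places, with $n\to\infty$, $\ell_v$ bounded and $D_v\to0$, the points equidistribute in $\CC/(\ZZ+\tau\ZZ)=(\RR/\ZZ)^2$.
\end{lemma}
\begin{proof}
For finite $v$, use Lemma \ref{ell}(2) and the Fourier expansion of $B$. For archimedean $v$, let $\chi$ be the uniform probability measure on the disc $|t|\leq1/(8n)$, and put $\lambda'=\lambda*\chi*\chi$. The function $\lambda(t)-\pi|t|^2/(2\operatorname{Im}\tau)$ is superharmonic, so $\lambda\geq\lambda'-C/n^2$. Also $\lambda'(0)\leq C(\ell+\log n)$. If $\nu$ is the uniform probability measure on the $P_i$, we get
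\[
\frac{n-1}{n}D\geq\sum_{k\in\ZZ^2}\hat\lambda(k)|\hat\chi(k)|^2|\hat\nu(k)|^2-C\frac{\ell+\log n}{n}.
\]
Here $\hat\lambda(0)=0$, and the other Fourier coefficients of $\lambda$ are positive and continuous in $\tau$. Both claims follow, the second by Weyl's criterion.
\end{proof}

Put $Z:=f^{-1}\{0,1,\infty\}$. We measure the triple $(E,f,F)$ by
\[
H:=h_E+h_F+\max_{Q,Q'\in Z}\hat h(Q-Q')\geq1.
\]
This number does not change when $f$ is composed with a translation of $E$. Its local counterpart is
\[
b_v:=\ell_v+r_v+\kappa_v+\sum_{Q,Q'\in Z,\ Q\neq Q'}\delta_v(Q-Q').
\]
By Lemma \ref{ell}(2) we have $\sum_vb_v\leq CH$.

\begin{lemma}\label{poles}
If $P$ is not a pole of $f$, then $\log^+|f(P)|_v$ and $G_v(f(P))$ are both equal to $\sum_{k=1}^e\delta_v(P-Q_k)+O(b_v)$. Consequently
\begin{equation}\label{heights}
\hat h_F(f(P))=\sum_{k=1}^e\hat h(P-Q_k)+O(H).
\end{equation}
\end{lemma}
\begin{proof}
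By Lemma \ref{poly}(1) it suffices to treat $\log^+|f(P)|$. The claim is clear if $f(P)=0$. Otherwise let $R_1,\dots,R_e$ be the zeros of $f$. Apply Lemma \ref{ell}(4), and determine the constant at a point where $f=1$. With Lemma \ref{ell}(2), this gives
\[
\log|f(P)|=\sum_k\delta(P-Q_k)-\sum_k\delta(P-R_k)+O(b).
\]
By Lemma \ref{ell}(1) we have $\min\{\delta(P-Q_k),\delta(P-R_{k'})\}\leq b$ for all $k,k'$. So one of the two sums is at most $eb$, and the claim follows.
\end{proof}

\section{Large Points}\label{large}
\subsection{Inequalities}
For non-torsion points $P,P'\in E(K)$, define their \emph{overlap} by
\[
\Omega(P,P'):=\sum_v\min\left\{\frac{\delta_v(P)}{\hat h(P)},\frac{\delta_v(P')}{\hat h(P')}\right\}.
\]

\begin{theorem}\label{vojta}
For every $\theta>0$ there is $c_1=c_1(\theta)>1$, independent of $E$ and $K$, with the following property. If
\[
\hat h(P)\geq c_1h_E,\qquad\hat h(P')\geq c_1\hat h(P),\qquad\langle P,P'\rangle\geq\Big(1-\frac1{c_1}\Big)|P||P'|,
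\]
then $\Omega(P,P')\leq\theta$.
\end{theorem}

We use two known results.

\emph{Dyson's lemma} (Vojta \cite{Voj89}). Let $\Phi$ be a nonzero section of a line bundle $M$ on $E\times E$ of degrees $D_1,D_2>0$ on $E\times\{O\}$ and $\{O\}\times E$. The \emph{index} of $\Phi$ at a point is the least value of $i/D_1+j/D_2$ over the monomials $t_1^it_2^j$ in its Taylor expansion there. Let $V(u)$ be the area of $\{(x,y)\in[0,1]^2:x+y\leq u\}$. If $u,u'$ are the indices at two points that differ in both coordinates, then
\[
V(u)+V(u')\leq\frac{(M^2)}{2D_1D_2}+\frac{D_2}{D_1}.
\]

\emph{Arithmetic ampleness} (Zhang \cite[\S1]{Zha}). Let an ample line bundle on a smooth projective variety over $K$ carry a semipositive adelic metric, for which the heights of algebraic points have a positive lower bound. Then every sufficiently large power has a $K$-basis of sections whose supremum norm is at most $1$ at every place.

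\begin{proof}[Proof of Theorem \ref{vojta}]
In this proof the constants $C$ are absolute. Fix a rational number $0<s\leq\min\{1/10,\theta/8\}$, and let $m$ be the integer part of $|P'|/|P|$. If $c_1$ is large in terms of $s$, then
\begin{equation}\label{choice}
m^{-2}\leq s^2/10,\qquad m^2\hat h(P)\leq\hat h(P')\leq2m^2\hat h(P),\qquad\hat h(P'-mP)\leq s^2m^2\hat h(P).
\end{equation}

\emph{Step 1: the line bundle.} Metrize $L_0=\mathcal O((O))$ by $-\log\|1\|_v=\lambda_v$. This is a semipositive adelic metric, and its height function is $\hat h$. With $p_1,p_2$ the projections of $E\times E$, consider the metrized ample $\QQ$-line bundle
\[
L:=(p_2-mp_1)^*L_0+s^2(m^2p_1^*L_0+p_2^*L_0).
\]
Its degrees on the two factors are $d_1=m^2(1+s^2)$ and $d_2=1+s^2$, and
\[
V_0:=\frac{(L^2)}{2d_1d_2}=1-(1+s^2)^{-2}\in[1.97s^2,\,2s^2].
\]
Its height function is nonnegative and vanishes at the origin. By \eqref{choice}, it is at most $4s^2m^2\hat h(P)$ at $(P,P')$.

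Let $N$ be large and divisible, in terms of all the data including $K$. We measure indices of sections of $NL$ with $D_1=Nd_1$ and $D_2=Nd_2$.

Around any point of $E\times E$, use the translate of the chart $\varphi_v\times\varphi_v$ on the open unit bidisc. For finite $v$, Lemma \ref{ell}(2) shows that $L_0$ has an analytic frame of constant norm on each coset of the kernel of reduction. As that kernel is a subgroup, $NL$ has such a frame on the bidisc. For archimedean $v$, the pullback of any translate of $L_0$ to $\CC$ has a holomorphic frame of norm $\exp(-\pi|t|^2/(2\operatorname{Im}\tau))$. So $NL$ has a frame whose norm on the bidisc lies between $\exp(-CNm^2)$ and $1$.

Let $\Phi$ be a section of $NL$, and let $x$ be a $K$-point. Suppose that no proper divisor of the monomial $t_1^it_2^j$ occurs in the expansion of $\Phi$ at $x$. Then the coefficient of $t_1^it_2^j$ is a well-defined element $\xi$ of the $K$-line $\omega^{\otimes(i+j)}\otimes(NL)|_x$. Cauchy's inequality gives
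\begin{equation}\label{cauchy}
\log\|\xi\|_v\leq\log\|\Phi\|_v+CNm^2\iota_v,
\end{equation}
where $\|\Phi\|_v$ is the supremum norm, and $\iota_v$ is $1$ for archimedean $v$ and $0$ otherwise.

\emph{Step 2: the auxiliary section.} We claim that some nonzero section $\Phi$ of $NL$ has index at least $1.9s$ at the origin and satisfies
\begin{equation}\label{siegel}
\sum_v\log\|\Phi\|_v\leq CNm^2h_E.
\end{equation}
The space of sections has dimension $D=V_0N^2d_1d_2$. Apply arithmetic ampleness after rescaling the archimedean metrics. This gives a basis whose norms are at most $\exp(N\iota_v)$. For $Y\geq1$, form the linear combinations with coefficients in $\mathcal O_K$ all of whose conjugates have absolute value at most $\exp(NY)$. There are at least $\big(c_K\exp([K:\QQ]NY)\big)^D$ of them, where $c_K>0$ depends only on $K$. Their differences have norms at most $\exp(N(Y+2)\iota_v)$.

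List the monomials with $i/D_1+j/D_2<1.9s$ in order of increasing $i/D_1+j/D_2$. Their number is $(1.805s^2+o(1))N^2d_1d_2\leq0.95D$. Suppose that we have a subset of our combinations whose differences contain none of the monomials listed before $t_1^it_2^j$. The coefficient of $t_1^it_2^j$ in such a difference satisfies \eqref{cauchy}, and lies in a line of degree $(i+j)\deg\omega\leq CNm^2h_E$. So it takes at most
\[
C_K\exp\big([K:\QQ]N(Y+Cm^2h_E)\big)
\]
values, where $C_K$ depends only on $K$. Dividing the size of the subset by at most this number, we may arrange that this coefficient vanishes as well. If $Y$ is a large enough absolute multiple of $m^2h_E$, then two combinations survive all the steps. Their difference is the required $\Phi$.

\emph{Step 3: nonvanishing.} Let $u'$ be the index of $\Phi$ at $(P,P')$. By Dyson's lemma,
\[
V(u')\leq2s^2+m^{-2}-1.805s^2\leq0.3s^2,
\]
so $u'\leq0.9s$. Choose a monomial $t_1^it_2^j$ that realizes this index, and let $\xi\neq0$ be its coefficient. The product formula gives
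\begin{equation}\label{lower}
\sum_v\log\|\xi\|_v\geq-CNm^2h_E-4Ns^2m^2\hat h(P).
\end{equation}

\emph{Step 4: the upper bound.} We claim that at every place
\begin{equation}\label{upper}
\log\|\xi\|_v\leq\log\|\Phi\|_v+CNm^2\iota_v-Ns\min\{d_1\delta_v(P),d_2\delta_v(P')\}.
\end{equation}
If the minimum is zero, this is \eqref{cauchy}. Otherwise write $P=\varphi_v(p)$ and $P'=\varphi_v(p')$, with $p,p'$ of least absolute value. Let $\sum c_{kl}t_1^kt_2^l$ be the expansion of $\Phi$ at the origin, in the frame of Step 1. In this frame, $\xi$ is represented by
\[
\sum_{k\geq i,\ l\geq j}\binom ki\binom ljc_{kl}\,p^{k-i}p'^{\,l-j}.
\]
Every nonzero term has $(k-i)/d_1+(l-j)/d_2\geq Ns$. Cauchy's inequality for the $c_{kl}$ now gives \eqref{upper} for finite $v$. For archimedean $v$, use in addition
\[
\binom ki|p|^{k-i}\leq2^i\,2^{-(k-i)}\exp(-(k-i)\delta_v(P)),
\]
the same bound for $p'$, and $i+j\leq CNm^2$.

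By \eqref{choice}, the sum over $v$ of the minima in \eqref{upper} is at least $m^2\hat h(P)\Omega(P,P')$. Combining \eqref{siegel}, \eqref{lower} and \eqref{upper}, we obtain
\[
\Omega(P,P')\leq4s+\frac{Ch_E}{s\hat h(P)}\leq\frac\theta2+\frac C{sc_1}.
\]
This is at most $\theta$ if $c_1$ is large.
\end{proof}

\subsection{Large points}
\begin{prop}\label{largecount}
Assume that $f$ has a pole at $O$. There are constants $c_2=c_2(d,e)\geq1$ and $c_3=c_3(d,e)$ such that, for all $\epsilon\leq1$,
\[
\#\{P\in\Gamma_\epsilon:f(P)\in\Orb_F(a),\ \hat h_F(f(P))\geq c_2H\}\leq c_3^{1+\rho}.
\]
\end{prop}
\begin{proof}
Take $c_1$ from Theorem \ref{vojta} with $\theta=1/(4e^2)$, and put $s=(8c_1)^{-1/2}$. We enlarge $c_2$ several times below.

Let $P$ lie in the set, put $T=\hat h_F(f(P))$, and choose $\gamma\in\Gamma$ with $|P-\gamma|\leq1$. Since $O\in Z$, we have $\hat h(Q_k)\leq H$ for all $k$. So \eqref{heights} gives, for large $c_2$,
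\begin{equation}\label{compare}
\frac T{2e}\leq\hat h(P-Q_k)\leq\frac{2T}e\qquad(1\leq k\leq e).
\end{equation}
Moreover $|P-Q_k-\gamma|\leq2\sqrt H$. So, for large $c_2$, the unit vectors in the directions of $P-Q_k$ and of $\gamma$ are within $s$ of each other.

Cover the unit sphere of $\Gamma\otimes\RR$ by at most $(1+2/s)^\rho$ balls of radius $s$, and sort the points $P$ into classes according to a ball containing $\gamma/|\gamma|$. If $P,P'$ are in one class, then the unit vectors in the directions of $P-Q_k$ and $P'-Q_{k'}$ are within $4s$ of each other, for all $k,k'$. Their inner product is then at least $1-8s^2=1-1/c_1$.

Suppose that $P,P'$ are in one class and that $f(P')=F^n(f(P))$ with $d^n\geq4c_1$. By \eqref{compare}, every pair $(P-Q_k,P'-Q_{k'})$ satisfies the hypotheses of Theorem \ref{vojta}, provided that $c_2\geq2ec_1$. Put
\[
w_v:=\frac{G_v(f(P))}T=\frac{G_v(f(P'))}{d^nT},\qquad\text{so that}\quad\sum_vw_v=1.
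\]
By Lemma \ref{poles} and \eqref{compare}, for each $v$ there are indices $k,k'$ with
\[
\min\left\{\frac{\delta_v(P-Q_k)}{\hat h(P-Q_k)},\frac{\delta_v(P'-Q_{k'})}{\hat h(P'-Q_{k'})}\right\}\geq\frac{w_v}2-\frac{Cb_v}T.
\]
One pair $(k,k')$ serves for a set of places that contributes at least $1/e^2$ to $\sum_vw_v$. For this pair and large $c_2$,
\[
\Omega(P-Q_k,P'-Q_{k'})\geq\frac1{2e^2}-\frac C{c_2}>\theta.
\]
This contradicts Theorem \ref{vojta}.

So $f$ takes at most $1+\log_d(4c_1)$ values on each class, and each value is taken at most $e$ times.
\end{proof}

\section{Small Points}\label{small}
In this section $P_1,\dots,P_n\in E(\bar\QQ)$ are points whose values $z_i:=f(P_i)$ are finite and distinct. Put
\[
\eta:=\max_{i,j}\{\hat h(P_i-P_j),\ \hat h_F(z_i)\}.
\]

\begin{theorem}[Gap principle]\label{gap}
There are $n_0=n_0(d,e)$ and $\epsilon_0=\epsilon_0(d,e)\in(0,1]$ such that $n\geq n_0$ implies $\eta\geq\epsilon_0H$.
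\end{theorem}

Discarding points does not increase $\eta$. So in each of the following three propositions we may take $n$ to be any convenient large value.

\subsection{The heights of \texorpdfstring{$E$ and $F$}{E and F}}
\begin{prop}\label{degenerate}
If $n$ is large in terms of $d,e$, then $h_E+h_F\leq C(1+\eta)$.
\end{prop}
\begin{proof}
At a place $v$, write $\alpha_i=\alpha_v(P_i)$ and
\[
\En_v:=\frac1{n^2}\sum_{i\neq j}\delta_v(P_i-P_j)+\frac{\ell_v}{2n^2}\sum_{i,j}B(\alpha_i-\alpha_j).
\]
Both terms are nonnegative, and Lemma \ref{ell}(2) gives
\begin{equation}\label{energy}
\sum_v\En_v\leq\eta+\frac{h(j_E)}{12n}+C.
\end{equation}
Let $\err$ stand for any quantity of the form
\[
C\En_v+C_n\Big(\kappa_v+\sum_iG_v(z_i)\Big),
\]
where $C_n$ depends on $d,e,n$ but $C$ does not depend on $n$. We will find $c_0=c_0(d,e)>0$ such that, for large $n$ and every $v$,
\begin{equation}\label{local}
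\frac1{n(n-1)}\sum_{i\neq j}\log|z_i-z_j|_v\leq-c_0(r_v+\ell_v)+\err.
\end{equation}
The left side has sum zero over all places. So \eqref{energy} and \eqref{local} give
\[
c_0(h_F+h(j_E))\leq\frac Cnh(j_E)+C_n(1+\eta).
\]
The proposition follows on fixing $n\geq2C/c_0$.

To prove \eqref{local}, fix $v$ and set
\[
\mu=\frac1{8e},\qquad\nu=\frac\mu{4e},\qquad\theta=\min\Big\{\frac1{8d},\frac{\mu\nu^2}{256e}\Big\},\qquad\theta'=\frac\theta{2e(d^2+1)}.
\]
Assume $n\geq1/\theta'$.

\emph{Step 1: good indices.} Say that $i$ is \emph{near} a point $Q\in E(\CC_v)$ if
\[
\delta(P_i-Q)>\kappa+\En/\theta'^2.
\]
If $i\neq j$ are both near $Q$, then $\delta(P_i-P_j)>\En/\theta'^2$. By the definition of $\En$, at most $\theta'n+1\leq2\theta'n$ indices are near $Q$. Hence at most $\theta n$ indices are near a point of any given set of at most $e(d^2+1)$ points.

Call $i$ \emph{good} if it is near no zero or pole of $F^2\circ f$. All but at most $\theta n$ indices are good. The pairs that involve an index which is not good form a proportion at most $2\theta$ of all pairs. For them we use Lemma \ref{poly}(1), which gives
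\begin{equation}\label{trivial}
\log|z_i-z_j|\leq r+\err.
\end{equation}

For $w\in\CC_v$, let $R_1,\dots,R_e$ be the zeros of $f-w$. By Lemma \ref{ell}(2) and (4),
\begin{equation}\label{tropical}
\log|f(P)-w|=U_w(\alpha(P))+\sum_k\delta(P-Q_k)-\sum_k\delta(P-R_k)+O(\kappa),
\end{equation}
where
\[
U_w(x)=\mathrm{constant}+\frac\ell2\sum_k\Big(B(x-\alpha(Q_k))-B(x-\alpha(R_k))\Big).
\]
The function $U_w$ is piecewise linear and $e\ell$-Lipschitz on $\RR/\ZZ$. Each $R_k$ raises its slope by $\ell$ at $\alpha(R_k)$, and each $Q_k$ lowers its slope by $\ell$ at $\alpha(Q_k)$.

Let $i,j$ be good, and let $\beta$ be the root of $F^2$ given by Lemma \ref{poly}(2) for $z_i$. By \eqref{tropical} with $w=\beta$,
\[
\log|z_j-\beta|\leq\log|z_i-\beta|+e\ell\|\alpha_i-\alpha_j\|+\err,
\]
where $\|\cdot\|$ is the distance to $0$ in $\RR/\ZZ$. Therefore
\begin{equation}\label{step}
\log|z_i-z_j|\leq-\frac r{d-1}+e\ell\|\alpha_i-\alpha_j\|+\err.
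\end{equation}
Note also that
\begin{equation}\label{rcoefficient}
-\frac{1-2\theta}{d-1}+2\theta\leq-\frac1{2d}.
\end{equation}
If $\ell\leq12\En/\theta^3$, then $\ell$ can be absorbed in $\err$. In that case \eqref{trivial}, \eqref{step} and \eqref{rcoefficient} give \eqref{local} for any $c_0\leq1/(2d)$. From now on we assume $\ell>12\En/\theta^3$.

\emph{Step 2: the good values lie in one small disc.} By LeVeque's inequality \cite[Chapter 2, Theorem 2.4]{KN}, the discrepancy of $\alpha_1,\dots,\alpha_n$ is at most
\[
\Big(\frac6{n^2}\sum_{i,j}B(\alpha_i-\alpha_j)\Big)^{1/3}\leq\Big(\frac{12\En}\ell\Big)^{1/3}<\theta.
\]
So every arc of length $4\theta$ contains $\alpha_i$ for at least $3\theta n$ indices $i$. One of these is good, and can be chosen near none of $e$ further prescribed points.

Order the good indices around the circle, apply \eqref{step} to neighbors, and use the triangle inequality. This costs at most $\kappa\log n$. We conclude that all good $i,j$ satisfy
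\begin{equation}\label{diameter}
\log|z_i-z_j|\leq M+\err,\qquad\text{where}\quad M:=-\frac r{d-1}+4e\theta\ell.
\end{equation}

\emph{Step 3: many pairs are much closer.} The complement of the points $\alpha(Q_k)$ contains an open arc of length $8\mu$. Let $J$ be the arc of length $\nu$ in its middle.

Let $j$ be good, with $\alpha_j\in J$, and put $U=U_{z_j}$. Then $U$ is convex on $[\alpha_j-2\mu,\alpha_j+2\mu]$. Its slope jumps by at least $\ell$ at $\alpha_j$, because $P_j$ is a zero of $f-z_j$. So on one side of $\alpha_j$ it grows at rate at least $\ell/2$ as we move away from $\alpha_j$.

Since $4\theta\leq\mu$, we can choose a good index $j'$, near no zero of $f-z_j$, with $\alpha_{j'}$ on that side and at distance between $\mu$ and $2\mu$ from $\alpha_j$. By \eqref{tropical} and \eqref{diameter}, we have $U(\alpha_{j'})\leq M+\err$. Hence
\[
U(\alpha_j)\leq M-\frac{\mu\ell}2+\err.
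\]
For any other good $i$ with $\alpha_i\in J$, formula \eqref{tropical} now gives
\begin{equation}\label{closer}
\log|z_i-z_j|\leq U(\alpha_j)+e\ell\nu+\err\leq M-\frac{\mu\ell}4+\err.
\end{equation}
At least $(\nu-2\theta)n\geq\nu n/2\geq2$ good indices have $\alpha_i\in J$. So \eqref{closer} holds for a proportion at least $\nu^2/8$ of all pairs.

By \eqref{trivial} and \eqref{rcoefficient}--\eqref{closer}, the left side of \eqref{local} is at most
\[
-\frac r{2d}+4e\theta\ell-\frac{\mu\nu^2}{32}\ell+\err.
\]
This proves \eqref{local} with $c_0=\min\{1/(2d),\mu\nu^2/64\}$.
\end{proof}

\subsection{Removing the height of \texorpdfstring{$f$}{f}}
The next step is an interpolation argument, of the kind used in \cite[Lemme 3.1]{Rem}.

\begin{prop}\label{interpolate}
If $n\geq2e+3$, then $H\leq C(h_E+h_F+\eta)$.
\end{prop}
\begin{proof}
Both sides are invariant under translation on $E$, so assume $P_1=O$. Choose a Legendre equation $y^2=q(x)$ for $E$. Its coefficients have height $O(h_E)$, and $\hat h=\frac12h\circ x+O(h_E)$ by \cite{Zim}. Put $A=h_E+h_F+\eta$. Then $x(P_i)$, $y(P_i)$ and $z_i$ have height $O(A)$ for $i\geq2$.

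Let $W$ be the space of functions with divisor at least $-(e+1)(O)$, with its basis of monomials $x^k$ and $x^ky$. By Riemann--Roch, the pairs $(g_0,g_1)\in W^2$ with $g_1=fg_0$ form a line. For any pair in $W^2$, the function $g_1-fg_0$ has at most $2e+1$ poles. So this line is cut out by the linear equations
\[
g_1(P_i)=z_ig_0(P_i)\qquad(2\leq i\leq2e+3).
\]
By Cramer's rule, it has a generator $(g_0,g_1)$ whose coefficients have height $O(A)$.

Each $Q\in Z\setminus\{O\}$ is a zero of one of the nonzero functions $g_0$, $g_1$ and $g_1-g_0$. Write that function as $u_1(x)+u_2(x)y$. Then $x(Q)$ is a root of the nonzero polynomial $u_1^2-u_2^2q$, which has bounded degree and coefficients of height $O(A)$. Hence $\hat h(Q)=O(A)$.
\end{proof}

\subsection{Bounded \texorpdfstring{$H$}{H}}
\begin{prop}\label{compact}
Given $H_1$, there are $n_1$ and $\epsilon_1>0$, depending only on $d,e,H_1$, such that $H\leq H_1$ and $n\geq n_1$ imply $\eta\geq\epsilon_1$.
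\end{prop}
\begin{proof}
Suppose not. Then there is a sequence of data $(E,f,F,P_1,\dots,P_n)$ with $H\leq H_1$, $n\to\infty$ and $\eta\to0$. With $D_v$ and $C$ as in Lemma \ref{elkies}, put
\[
A_v:=\Big(D_v+C\frac{\ell_v+\kappa_v\log n}n\Big)+\frac1n\sum_iG_v(z_i).
\]
Both terms are nonnegative. We have $\sum_vA_v\to0$, while $\sum_vb_v$ stays bounded. The archimedean places have total weight one. So for each member of the sequence we can choose an archimedean place $v$, in such a way that $A_v\to0$ and $b_v$ stays bounded.

At these places the points $P_i-Q_1$ equidistribute in $(\RR/\ZZ)^2$, by Lemma \ref{elkies}. On the other hand, $G_v(z_i)\leq1$ for a proportion of the indices that tends to one. For these indices, Lemma \ref{poles} shows that $\delta_v(P_i-Q_1)$ is bounded. Since $\tau$ stays in a compact set, these points avoid a fixed neighborhood of $0$ in $(\RR/\ZZ)^2$. This is a contradiction.
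\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
For large $n$, Propositions \ref{degenerate} and \ref{interpolate} give $H\leq c_4(1+\eta)$ with $c_4=c_4(d,e)$. If $\eta\geq1$, then $\eta\geq H/(2c_4)$. If $\eta<1$, then $H\leq2c_4$, and Proposition \ref{compact} gives $\eta\geq\epsilon_1\geq\epsilon_1H/(2c_4)$ for large $n$.
\end{proof}

\section{Proof of Theorem \ref{main}}
Replace $f$ by $P\mapsto f(P+Q_1)$, and $\Gamma$ by $\Gamma+\ZZ Q_1$. This raises $\rho$ by at most one, so we may assume that $f$ has a pole at $O$.

Take $c_2,c_3$ from Proposition \ref{largecount} and $n_0,\epsilon_0$ from Theorem \ref{gap}. Put $\epsilon:=\epsilon_0/25$. We divide the points $P$ to be counted according to the value of $T=\hat h_F(f(P))$. Since $H\geq1$, a point with $T\geq\epsilon_0H$ has $f(P)\in\Orb_F(a)$.

At most $c_3^{1+\rho}$ points have $T\geq c_2H$, by Proposition \ref{largecount}.

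The canonical height is multiplied by $d$ at each step of the orbit. So at most $e(1+\log_d(c_2/\epsilon_0))$ points have $\epsilon_0H\leq T<c_2H$.

Finally, let $T<\epsilon_0H$. Then $\hat h(P)\leq CH$ by \eqref{heights}. Choose $\gamma\in\Gamma$ with $|P-\gamma|<\sqrt\epsilon$, so that $|\gamma|\leq C\sqrt H$. By Lemma \ref{balls}, the ball of radius $C\sqrt H$ in $\Gamma\otimes\RR$ is covered by at most $(1+2C/\sqrt\epsilon)^\rho$ balls of radius $\sqrt{\epsilon H}$. If the elements $\gamma$ attached to $P$ and $P'$ lie in one of these balls, then
\[
\hat h(P-P')\leq16\epsilon H<\epsilon_0H.
\]
By Theorem \ref{gap}, the function $f$ takes fewer than $n_0$ values on the points attached to one ball.

Altogether, the number of points is at most
\[
c_3^{1+\rho}+e\Big(1+\log_d\frac{c_2}{\epsilon_0}\Big)+en_0\Big(1+\frac{2C}{\sqrt\epsilon}\Big)^\rho\leq c^{1+\rho}
\]
for a suitable $c=c(d,e)$. \qed

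\section{Arbitrary Fields and Bounded Height}
\begin{proof}[Proof of Theorem 1.2$'$]
Let $P_1,\dots,P_n$ be distinct points with the stated property. These points and $E,f,F,a$ are defined over a finitely generated $\QQ$-algebra $R$ which is a domain. After inverting an element of $R$, we may assume the following: $E$ is an elliptic curve over $R$; the function $f$ is a morphism to $\PP^1_R$ of degree $e$ on each fiber; the leading coefficient of $F$ is a unit; and the $P_i$ are pairwise disjoint sections that avoid the poles of $f$.

Specialize along any homomorphism $R\to\bar\QQ$. The points remain distinct and generate a group of rank at most $\rho$. Their values remain in the orbit or remain preperiodic. Preperiodic points have canonical height zero, so Theorem \ref{main} gives $n\leq c^{1+\rho}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{lattes}]
Let $\phi$ be a Latt\`es map. By \cite{Mil}, we have $\phi\circ f=f\circ\psi$, where $f:E\to\PP^1$ is the quotient of an elliptic curve by a group of at most $6$ automorphisms, and $\psi$ is an isogeny followed by a translation by a torsion point. So the grand orbit of $f(P_0)$ lies in $f(\Gamma)$, where $\Gamma$ is the group of points that have a positive multiple in $\operatorname{End}(E)P_0$. This group has rank at most $2$, and Theorem 1.2$'$ applies.
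\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
In this proof, constants may depend on $X,F,a,\sigma,E,f$, but not on $t,n,m$. We may discard finitely many $t$. The function $T:=\hat h(\sigma(t))$ is a Weil height on $X$ for an ample divisor, and we must bound it. Put $z=F_t^n(a(t))=f(m\sigma(t))$ and assume that $T$ is large.

If $n$ is bounded, then $h(z)\leq CT$, so $|m|$ is bounded. This leaves finitely many equations, each with finitely many solutions. So we may assume that $n$ is large too.

The hypothesis on $a$ says that its canonical height over $\bar\QQ(X)$ is positive. The specialization theorems of Call and Silverman \cite[Theorems 3.1 and 4.1]{CS} then give $\hat h_{F_t}(a(t))\asymp T$ and $\hat h_{F_t}=h+O(T)$. Hence $h(z)\asymp d^nT$.

Let $t_1,\dots,t_p$ be the poles of $a$ and of the coefficients of $F$. Put
\[
P_i:=\sigma(t)-\sigma(t_i),\qquad P':=m\sigma(t)-Q_1.
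\]
Then $\hat h(P_i)\asymp T$ and $\hat h(P')\asymp d^nT$.

Let $\kappa_v'$ denote nonnegative numbers with $\sum_v\kappa_v'\leq C$. By the functoriality of local heights, the values of $\log^+|\cdot|_v$ at $a(t)$ and at the coefficients of $F_t$ are at most $C\sum_i\delta_v(P_i)+\kappa_v'$. Induction on $n$, together with the estimate for $\log^+|f|_v$ in Lemma \ref{poles}, gives
\[
\delta_v(P')\leq\log^+|z|_v+\kappa_v'\leq Cd^n\Big(\sum_i\delta_v(P_i)+\kappa_v'\Big).
\]
Write $x_v=\delta_v(P')/\hat h(P')$ and $y_{i,v}=\delta_v(P_i)/\hat h(P_i)$. Then $x_v\leq C(\sum_iy_{i,v}+\kappa_v'/T)$ with $C\geq1$. This inequality remains true when each $y_{i,v}$ is replaced by $\min\{x_v,y_{i,v}\}$. Since $\sum_vx_v\geq1/2$, summing over $v$ shows that
\[
\Omega(P_i,P')\geq1/C\quad\text{for some }i.
\]

Changing the sign of $P'$ does not affect the overlap. With the appropriate sign, the angle between $P_i$ and $P'$ tends to zero as $T\to\infty$. So for large $T$ and $n$ we contradict Theorem \ref{vojta}.
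\end{proof}

\section{Further comments}\label{comments}
The proof of Theorem \ref{main} goes through unchanged if $\epsilon$ is replaced by $\epsilon H$ in the definitions of both $\Gamma_\epsilon$ and $\Orb_F(a)_\epsilon$. So the neighborhoods may be taken to grow with the heights of $E$, $f$ and $F$.

Some dependence on $d$ and $\rho$ is necessary. Interpolation places any $d$ values of $f$ on an orbit of a polynomial of degree $d$, and any $\rho$ terms of an orbit lie in $f(\Gamma)$ for a group of rank at most $\rho$. We do not know whether exponential growth in $\rho$ can occur.

One may expect Theorem \ref{main} to hold for every rational map of degree at least $2$ that is not a Latt\`es map. Our argument does not reach this. Proposition \ref{largecount} uses the fact that the proximity of an orbit to $\infty$ grows as fast as its height, and this is special to totally ramified cycles.

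\end{document}
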